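\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Sturm--Liouville theory for the Askey--Wilson operator]
{Direct and inverse Sturm--Liouville theory\\ for the Askey--Wilson operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Following a suggestion of Askey, Suslov proved a Bessel-type orthogonality relation for very-well-poised ${}_8\varphi_7$-functions. We study the boundary value problem behind this relation with arbitrary positive coefficients. We prove an oscillation theorem and find the asymptotics of the eigenvalues and eigenfunctions without any smoothness assumption. Our main result is the solution of the inverse problem. Two spectra and their norming constants determine both coefficients, and all possible spectral data are described. The data that differ from geometric progressions by square-summable errors in their ratios are characterized by an explicit necessary and sufficient condition on the coefficients, which are allowed to be measures.
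\end{abstract}

\maketitle

\section{Introduction}

The Askey--Wilson equation \cite{AW} is
\begin{gather}
\mathcal A(z)\bigl(u(qz)-u(z)\bigr)+\mathcal A(1/z)\bigl(u(z/q)-u(z)\bigr)=\lambda u(z),\label{AW}\\
\mathcal A(z)=\frac{(1-az)(1-bz)(1-cz)(1-dz)}{(1-z^2)(1-qz^2)},\qquad
\lambda=(q^{-\nu}-1)(1-abcdq^{\nu-1}).\notag
\end{gather}
We use the notation of \cite{GR}, put $\vartheta(z)=(z,q/z;q)_\infty$, and write $f(z^{\pm1})$ for $f(z)f(1/z)$. Throughout,
\[
0<q<1,\qquad r=q^{1/2}<\alpha<1 .
\]

For every $\nu$, equation \eqref{AW} has a very-well-poised ${}_8\varphi_7$-solution $u(z;\nu)$. Suslov \cite{Su1}, \cite{Su2} proved that the solutions satisfying $u(\alpha;\nu)=0$ are orthogonal on the unit circle with the weight
\begin{equation}\label{Sw}
w(z)=\frac{(z^{\pm2},qz^{\pm1}/d;q)_\infty}
{\vartheta(\alpha z^{\pm1})\,(az^{\pm1},bz^{\pm1},cz^{\pm1};q)_\infty}.
\end{equation}
Relations of this kind had been found for $q$-Bessel functions by Ismail, Masson, and Suslov \cite{IMS} and for basic trigonometric functions by Bustoz and Suslov \cite{BS}; see also \cite{Su3}. The same weight, with infinitely many point masses added, occurs in the transform of Koelink and Stokman \cite{KoS}. All this work depends on explicit basic hypergeometric solutions.

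These systems are $q$-analogs of particular Sturm--Liouville systems. The general equation is
\begin{equation}\label{SL}
\delta(p\,\delta u)=\lambda\,w\,u,\qquad \delta f(z)=f(rz)-f(z/r),
\end{equation}
where $p$, $w$, $u$ are \emph{symmetric}, that is, invariant under $z\mapsto1/z$. Brown, Evans, and Ismail \cite{BEI} obtained Green's formula and the Friedrichs extension for \eqref{SL}, and they found the spectrum in the case of the Askey--Wilson polynomials. We know of no earlier oscillation theorem, Weyl law, or inverse spectral theorem for general $p$ and $w$. The classical proofs start from the initial value problem, which is not available here.

Our purpose is to prove these three theorems. Let $w$ and $1/p$ be positive and integrable on the unit circle, and impose $u(\alpha)=0$. We show that the $n$-th eigenfunction has exactly $n$ zeros on the upper half of the circle and that
\begin{equation}\label{Weyl}
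\lim_{n\to\infty}q^{n+1}\lambda_n=\alpha^2\exp\Bigl(\frac1\pi\int_0^\pi\log\frac pw\,d\theta\Bigr),
\end{equation}
whether the right side is finite or not. With the condition $u(-\alpha)=0$ the same equation has a second spectrum $\{-\lambda_n^-\}$. The two spectra and their norming constants $\gamma_n$, $\tau_n$ determine both $p$ and $w$. Put
\begin{equation}\label{eps}
\varepsilon_n=\Bigl(\log\frac{q\lambda_{n+1}}{\lambda_n},\ \log\frac{\lambda_n^-}{\lambda_n},\
\log\frac{\gamma_{n+1}}{\alpha\gamma_n},\ \log\frac{\gamma_n\tau_n}{\kappa}\Bigr),\qquad
\kappa=2\,\frac{(-q;q)_\infty^2}{(q;q)_\infty^2}.
\end{equation}
We prove that
\begin{equation}\label{KSintro}
\sum_n|\varepsilon_n|^2<\infty\quad\Longleftrightarrow\quad
\int_0^\pi\log\frac wp\,\sin^2\theta\,d\theta>-\infty .
\end{equation}
Moreover, any two increasing positive sequences and any positive norming constants with $\sum|\varepsilon_n|^2<\infty$ belong to exactly one problem with measure coefficients, and we determine which coefficients arise. This is Theorem \ref{main}, our main result. It plays the role that the characterization of spectral data of square-integrable potentials \cite{PoT} plays for differential equations.

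The starting point is an elliptic change of variable that turns \eqref{SL} into an integral equation with kernel $1/(x+y)$. After that we draw on several known ideas. The zeros are handled by total positivity \cite{GK}. The asymptotics use polynomials with varying weights \cite{CL}, \cite{Sta}, as in the theory of rational approximation of Markov functions \cite{BSW}. The algebra in Section 3 is a two-measure analog of the involution of Pushnitski and Treil for positive Hankel operators \cite{PT1}, \cite{PT2}; related constructions appear in \cite{MPT}, \cite{GG}, and in Ruijsenaars' duality \cite{Ru}. The form of Theorem \ref{main}, and the use of a step-by-step sum rule together with semicontinuity, are modeled on the theorem of Killip and Simon for Jacobi matrices \cite{KS}. Our sum rule couples all the spectral data with one another, and a convexity argument is needed to extract \eqref{KSintro} from it.

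Section 2 sets up the two boundary value problems, and Section 3 connects their eigenfunctions. Zeros and asymptotics are treated in Section 4. Section 5 solves the inverse problem for arbitrary measures. The sum rule is derived in Section 6 and the main theorem in Section 7. In Section 8 we return to the ${}_8\varphi_7$-functions. Section 9 contains an auxiliary lemma.

\section{Difference Equation and Its Integral Form}

Call $p$ and $w$ \emph{regular} if $w$ and $1/p$ are integrable and almost everywhere positive functions of $z=e^{i\theta}$, $0<\theta<\pi$. Let $\mathcal H$ consist of the functions $u=c_0+\sum_{k\ge1}c_k(z^k+z^{-k})$, holomorphic in $r<|z|<1/r$, for which
\[
\sum_{k\ge1}c_k(r^k-r^{-k})(z^k-z^{-k})
\]
is the Fourier series of a function $\delta u$ with $\int_0^\pi|\delta u|^2p\,d\theta<\infty$. The \emph{first problem} is to find $u\in\mathcal H$ with $u(\alpha)=0$ and
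\begin{equation}\label{weak}
\int_0^\pi\delta u\,\overline{\delta v}\,p\,d\theta=\lambda\int_0^\pi u\bar v\,w\,d\theta
\qquad\text{for all }v\in\mathcal H\text{ with }v(\alpha)=0 .
\end{equation}
This is the weak form of \eqref{SL}. Indeed, suppose that $p\,\delta u$ is holomorphic in $1\le|z|\le1/r$, except possibly for a simple pole at $\alpha/r$. If $v$ is a symmetric Laurent polynomial with $v(\alpha)=0$, a shift of the contour gives
\begin{equation}\label{Green}
\int_0^\pi\delta u\,\overline{\delta v}\,p\,d\theta=\int_0^\pi\delta(p\,\delta u)\,\bar v\,d\theta .
\end{equation}

Consider
\begin{equation}
\xi(z)=\frac{\vartheta(-\alpha z^{\pm1})}{\vartheta(\alpha z^{\pm1})},\qquad
\xi(qz)=\xi(1/z)=\xi(z)=\frac1{\xi(-z)} .
\end{equation}
It is an even elliptic function of $\log z$ of order two. Hence
\begin{equation}\label{xy}
x(\theta)=\xi(e^{i\theta})=\Bigl|\frac{\vartheta(-\alpha e^{i\theta})}{\vartheta(\alpha e^{i\theta})}\Bigr|^2,\qquad
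y(\theta)=-\xi(re^{i\theta})=\Bigl|\frac{\vartheta(-\alpha re^{i\theta})}{\vartheta(\alpha re^{i\theta})}\Bigr|^2
\end{equation}
map $[0,\pi]$ monotonically onto intervals $I=[x_-,x_+]$ and $J=[y_-,y_+]$ of the positive half-line, with $x_-x_+=y_-y_+=1$. The function $\xi$ maps the annulus $\mathbb A=\{r<|z|<1\}$ conformally onto the sphere cut along $I$ and $-J$. We have $\xi(\alpha)=\infty$, $\xi(-\alpha)=0$, and
\begin{equation}\label{quartic}
z\xi'(z)=\text{const}\cdot s(\xi),\qquad
s(\xi)=\sqrt{(\xi-x_-)(\xi-x_+)(\xi+y_-)(\xi+y_+)},
\end{equation}
where $s(\xi)\sim\xi^2$ at infinity.

For a symmetric Laurent polynomial $u$, integrate $u(t)\xi'(t)/(\xi(t)-\xi(z))$ over $\partial\mathbb A$. The outer circle contributes nothing, by symmetry. The residues at $z$ and $\alpha$ give
\[
u(z)-u(\alpha)=\frac i{2\pi}\int_0^\pi\frac{\delta u(e^{i\theta})\,y'(\theta)}{\xi(z)+y(\theta)}\,d\theta .
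\]
Fej\'er means extend this to all $u\in\mathcal H$. Define measures on $I$ and $J$ by
\begin{equation}\label{meas}
d\mu(x)=w\,d\theta,\qquad d\sigma(y)=\frac{y'(\theta)^2}{4\pi^2y\,p}\,d\theta .
\end{equation}
As $u$ runs over $\mathcal H$, the function $h=2\pi i\,p\,\delta u/y'$ runs over $L^2(\sigma)$, and
\begin{equation}\label{rep}
u(z)-u(\alpha)=\int\frac{h(y)\,y\,d\sigma(y)}{\xi(z)+y},\qquad
\int_0^\pi|\delta u|^2p\,d\theta=\int|h|^2y\,d\sigma .
\end{equation}

Division of \eqref{SL} by the $q$-periodic function $\xi$ gives an equation of the same form, with $w$, $p$, $\lambda$ replaced by $w/x$, $p/y$, $\lambda^-=-\lambda$. The \emph{second problem} is \eqref{weak} for these coefficients, with $-\alpha$ in place of $\alpha$. For the weight \eqref{Sw} this is just the substitution $\alpha\mapsto-\alpha$. By \eqref{rep},
\begin{equation}\label{rep2}
u(z)-u(-\alpha)=-\xi(z)\int\frac{h(y)\,d\sigma(y)}{\xi(z)+y},\qquad
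\int_0^\pi|\delta u|^2\frac py\,d\theta=\int|h|^2d\sigma .
\end{equation}

Let $X$ and $Y$ be multiplication by the variable in $L^2(\mu)$ and $L^2(\sigma)$. Let $K\colon L^2(\sigma)\to L^2(\mu)$ have the kernel $1/(x+y)$. In view of \eqref{rep} and \eqref{rep2}, the two problems are
\begin{equation}\label{AB}
u=\lambda Au,\qquad h=\lambda^-Bh,\qquad\text{where}\quad A=KYK^*,\quad B=K^*XK .
\end{equation}

From now on a \emph{pair} $(\mu,\sigma)$ means any two finite positive measures with infinite compact supports in $(0,\infty)$, and \eqref{rep}--\eqref{AB} define the two problems with measure coefficients. A mass of $\mu$ outside $I$ adds a multiple of $|u(z_0)|^2$ to the norm, at a real point with $\alpha<|z_0|<1$. Such terms are familiar from the Askey--Wilson polynomials with $|a|>1$. A mass of $\sigma$ outside $J$ allows $u$ a simple pole at a real point with $r<|z_0|<\alpha$.

\section{Orthogonality Property}

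For every pair, $K$ is a Hilbert--Schmidt operator. Both $K$ and $K^*$ are injective, because a nonzero Cauchy transform of a measure on the negative half-line cannot vanish on an infinite compact subset of $(0,\infty)$. So there are real orthonormal bases $\{u_n\}_{n\ge0}$ of $L^2(\mu)$ and $\{v_n\}_{n\ge0}$ of $L^2(\sigma)$ with
\[
Au_n=a_nu_n,\qquad Bv_n=b_nv_n,\qquad a_n=1/\lambda_n,\qquad b_n=1/\lambda_n^- ,
\]
where $a_n$ and $b_n$ are positive, nonincreasing, and summable. The eigenfunctions of the second problem are $u_n^-=b_n^{-1/2}XKv_n$; they form an orthonormal basis of $L^2(d\mu/x)$. The \emph{norming constants} are
\begin{equation}
\gamma_n=\int u_n\,d\mu,\qquad \tau_n=u_n^-\big|_{z=\alpha}=b_n^{-1/2}\beta_n,\qquad
\text{where}\quad\beta_n=\int v_n\,d\sigma .
\end{equation}
We choose the signs so that they are nonnegative.

Write $e\otimes f$ for the operator $\langle\,\cdot\,,f\rangle e$. Then
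\[
XK+KY=1\otimes1,\qquad A\,XK=KY\,B .
\]
These are two linear equations for $\langle XKv_m,u_n\rangle$ and $\langle KYv_m,u_n\rangle$. Their solution shows that
\begin{equation}\label{UV}
U_{nm}:=\frac{\gamma_n\beta_m\sqrt{b_m}}{a_n+b_m}=\langle X^{1/2}\wt u_m,u_n\rangle,\qquad
V_{nm}:=\frac{\gamma_n\beta_m\sqrt{a_n}}{a_n+b_m}=\langle Y^{1/2}v_m,\wt v_n\rangle,
\end{equation}
where $\wt u_m=b_m^{-1/2}X^{1/2}Kv_m$ and $\wt v_n=a_n^{-1/2}Y^{1/2}K^*u_n$ are again orthonormal bases. Therefore $U$ and $V$ are bounded invertible operators in $\ell^2$. In the bases $\{u_n\}$ and $\{v_n\}$,
\begin{equation}\label{XY}
X=UU^T,\qquad Y=V^TV .
\end{equation}
An invertible matrix has no zero row and no two proportional rows, and the same holds for columns. We arrive at the following statement.

\begin{theorem}\label{orth}
For every pair, both problems have simple eigenvalues and complete orthonormal systems of eigenfunctions, and $\gamma_n,\tau_n>0$. The measure $\mu$ is the spectral measure of $UU^T$ for the vector $\gamma=(\gamma_n)$, and $\sigma$ is the spectral measure of $V^TV$ for $\beta=(\beta_n)$. In particular, the numbers $\lambda_n,\lambda_n^-,\gamma_n,\tau_n$ determine the pair.
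\end{theorem}

We call these numbers, or equivalently $\D=(a_n,b_n,\gamma_n,\beta_n)_{n\ge0}$, the \emph{spectral data}.

\section{Zeros and Asymptotics of Eigenfunctions}

In this section the coefficients are regular. Put $d\wt\sigma=y\,d\sigma$, $s_n=\sqrt{a_n}$, and $g_n=K^*u_n/s_n$, so that $\int g_n^2\,d\wt\sigma=1$. Let
\begin{equation}
F_n(\xi)=\frac1{s_n}\int\frac{g_n\,d\wt\sigma}{\xi+y},\qquad
G_n(\xi)=\frac1{s_n}\int\frac{u_n\,d\mu}{x-\xi}.
\end{equation}
Then $F_n(x)=u_n(x)$ and $G_n(-y)=g_n(y)$. As a function of $z$, the eigenfunction is $F_n(\xi(z))$; we denote it by $u_n$ too.

\begin{theorem}\label{osc}
The function $u_n(e^{i\theta})$ has exactly $n$ zeros on $[0,\pi]$. They are interior and simple, and they interlace with the zeros of $u_{n+1}$. Off the unit circle, the only zeros of $u_n$ in $r<|z|<1/r$ are simple zeros at $\alpha^{\pm1}$. A nontrivial real combination of $u_k,\dots,u_n$ has at least $k$ sign changes and at most $n$ zeros on $[0,\pi]$.
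\end{theorem}

\begin{proof}
By Cauchy's determinant, the kernel $1/(x+y)$ is strictly totally positive: all its minors on increasing nodes are positive. By the composition formula, so are the continuous symmetric kernels
\[
\int\frac{d\wt\sigma(y)}{(x+y)(x'+y)},\qquad \int\frac{d\mu(x)}{(x+y)(x+y')},
\]
whose eigenfunctions are $u_n$ and $g_n$. We apply Kellogg's theorem \cite[Chapter IV]{GK}. For such a kernel it states that the $n$-th eigenfunction has exactly $n$ zeros, all of them interior sign changes. It also gives the interlacing and the assertion about combinations.

Let $P$ be a real polynomial of degree $k$ that divides $F_n$ in $\mathbb C\setminus(-J)$ and has all its zeros there. Let $F_n$ vanish to order $j+1$ at infinity. By partial fractions,
\begin{equation}\label{orthP}
\int y^i\,\frac{g_n(y)}{P(-y)}\,d\wt\sigma(y)=0,\qquad 0\le i<k+j .
\end{equation}
So $g_n$ changes sign at least $k+j$ times, and $k+j\le n$. This excludes multiple zeros and further zeros.
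\end{proof}

\begin{theorem}\label{szego}
Formula \eqref{Weyl} holds for all regular coefficients. If its right side is finite, then, with a suitable choice of signs, $z^nu_n(z)\to S(z)$ locally uniformly in $\mathbb A$, and
\begin{equation}\label{L2}
\sqrt w\,u_n(e^{i\theta})-\sqrt{2/\pi}\,\cos\bigl(n\theta-\arg S(e^{i\theta})\bigr)\to0\quad\text{in }L^2(0,\pi).
\end{equation}
Here $S$ is real on the real axis and has one zero in $\mathbb A$, a simple zero at $\alpha$. The function $\log|S|$ attains in $L^1$ the boundary values given by
\begin{equation}\label{modS}
|S(e^{i\theta})|^2=\frac1{2\pi w},\qquad |S(re^{i\theta})|^2=\frac{\Lambda^2}{2\pi p},\qquad
\Lambda^2=\lim_{n\to\infty}q^n\lambda_n .
\end{equation}
\end{theorem}

\begin{proof}
Assume first that $\log w$ and $\log p$ are integrable. The stated properties determine $\Lambda$ and $\pm S$, so we may pass to subsequences freely.

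Let $P_n$ and $Q_n$ be the monic polynomials of degree $n$ with the zeros of $F_n$ on $I$ and of $G_n$ on $-J$. From \eqref{orthP} and its analog $\int x^iu_n\,d\mu/Q_n=0$, $i<n$, we obtain
\begin{equation}\label{hk}
\frac{F_nQ_n}{P_n}=\frac1{s_n}\int\frac{g_n(y)Q_n(-y)}{P_n(-y)}\,\frac{d\wt\sigma}{\xi+y},\qquad
\frac{G_nP_n}{Q_n}=\frac1{s_n}\int\frac{u_n(x)P_n(x)}{Q_n(x)}\,\frac{d\mu}{x-\xi}.
\end{equation}
Each of the two measures here has constant sign. Normalize them to be probability measures, and let $h_n$ and $k_n$ be the resulting multiples of \eqref{hk}. We may assume that $h_n$ converges off $-J$ and $k_n$ off $I$; the limits are positive on $I$ and $-J$, respectively.

The polynomial $P_n$ is orthogonal to lower powers with respect to $h_nQ_n^{-2}d\mu$, and $Q_n$ has the corresponding property on $-J$. Thus Lemma \ref{vary} applies on both intervals. It shows that the two probability measures tend to the arcsine measures $\eta_J$ and $\eta_I$. In particular, $h_n\to((\xi+y_-)(\xi+y_+))^{-1/2}$. By \eqref{quartic}, after multiplying $h_n$ by a constant we have $h_n\to h$ with $h\,d\eta_I=d\theta/\pi$. In the notation of the lemma, $\int(h_nW_n)^2d\mu\to1$, so $F_n=(\pm1+o(1))h_nW_n$. Consequently, with suitable signs,
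\begin{equation}\label{Phi}
u_n^2\,d\mu\to\frac{d\theta}\pi,\qquad F_nB_n\to\Phi:=\frac h{\sqrt2D},\qquad
\Bigl\|u_n-2\re\frac\Phi{B_n}\Bigr\|_{L^2(\mu)}\to0 .
\end{equation}
The function $\Phi$ has in $\mathbb A$ only a simple zero at $\alpha$. Its winding number near $|z|=1$ is zero, and $|\Phi|^2=1/(2\pi w)$ on that circle. In the same way,
\[
g_n^2\,d\wt\sigma\to\frac{d\theta}\pi,\qquad G_n\wt B_n\to\Psi,\qquad
|\Psi(re^{i\theta})|^2=\frac{2\pi p}{y'(\theta)^2},
\]
where $\wt B_n$ is the Blaschke product of the exterior of $-J$ with the zeros of $P_n$. Partial fractions and the residue theorem in $\mathbb A$ give
\begin{equation}\label{FG}
s_nF_nG_n=\int\frac{u_n^2\,d\mu}{x-\xi}+\int\frac{g_n^2\,d\wt\sigma}{\xi+y}\longrightarrow\frac1{z\xi'(z)}.
\end{equation}
Hence $B_n\wt B_n/s_n$ converges in $\mathbb A$ to the zero-free function $z\xi'\Phi\Psi$.

The products $B_n$ and $\wt B_n$ have no zeros in $\mathbb A$, and they have modulus one on the outer and the inner circle, respectively. Fixing their signs, we can write $B_n=z^ne^{\phi_n}$ and $\wt B_n=(r/z)^ne^{\wt\phi_n}$, where
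\[
\phi_n=\sum_{k\ge1}c_k(z^k-z^{-k}),\qquad
\wt\phi_n=\sum_{k\ge1}\wt c_k\bigl((z/r)^k-(r/z)^k\bigr)
\]
have real coefficients depending on $n$. The sum $\phi_n+\wt\phi_n=\sum d_kz^k$ has no constant term. Averaging $\log|B_n\wt B_n/s_n|$ over a circle therefore shows that $r^n/s_n\to\Lambda\in(0,\infty)$, and then that $\phi_n+\wt\phi_n$ converges in $\mathbb A$. Since
\[
c_k=-\frac{d_{-k}+q^kd_k}{1-q^k},
\]
the functions $\phi_n$ converge to some $\phi$ in $r<|z|<1/r$. Similarly $\wt\phi_n\to\wt\phi$ in $q<|z|<1$. Now \eqref{Phi} and \eqref{FG} yield
\[
z^nF_n\to S=\Phi e^{-\phi}=\frac{\Lambda e^{\wt\phi}}{z\xi'\Psi},
\]
together with \eqref{L2} and \eqref{modS}. The boundary values are attained in $L^1$ because the functions $D$ of the lemma are outer. The winding number of $S$ on $|z|=t$ is $0$ for $t>\alpha$ and $-1$ for $t<\alpha$. So the mean of $\log|S|$ on $|z|=r$ exceeds its mean on $|z|=1$ by $\log(\alpha/r)$. With \eqref{modS}, this is \eqref{Weyl}.

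Finally, let the integral in \eqref{Weyl} be $+\infty$. The $s_n$ are the singular values of the kernel $\sqrt{\mu'(x)\wt\sigma'(y)}/(x+y)$, so they do not decrease when $w$ and $1/p$ are replaced by $w+\epsilon$ and $1/p+\epsilon$. Apply the case already proved and let $\epsilon\to0$.
\end{proof}

\section{Inverse Problem}

Let $\D=(a_n,b_n,\gamma_n,\beta_n)$ consist of four positive sequences, and put $\Pi_n=\prod_{k<n}b_k/a_k$. We call $\D$ \emph{admissible} if for some $C>0$ and $0<\rho<1$:
\begin{enumerate}
\item[(A1)] $a_{n+1}\le\rho a_n$ and $b_{n+1}\le\rho b_n$;
\item[(A2)] the ratios $b_n/a_n$ and $\gamma_n^2\beta_n^2/a_n$ lie between $1/C$ and $C$;
\item[(A3)] each of the sequences $c_n=\gamma_n$, $\beta_n$, $\gamma_n/\Pi_n$, $\beta_n\Pi_n$ satisfies $c_n\le C\rho^{n-m}c_m$ for $n\ge m$.
\end{enumerate}
Below, $C$ and $\rho<1$ may change from line to line. They, and the constants implied by $O$ and $\asymp$, are uniform over families of data that are admissible with common constants.

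\begin{theorem}\label{inv}
The map $(\mu,\sigma)\mapsto\D$ is a bijection of the set of all pairs onto the set of admissible data.
\end{theorem}

\begin{proof}
For strictly decreasing summable sequences $a_n$, $b_n$ put
\begin{equation}\label{RSM}
R_n=\frac{\prod_k(a_n+b_k)}{\prod_{k\ne n}(a_n-a_k)},\quad
S_m=\frac{\prod_k(a_k+b_m)}{\prod_{k\ne m}(b_m-b_k)},\quad
M_{nm}=\frac{|R_nS_m|}{(a_n+b_m)^2},
\end{equation}
where factors with the same $k$ are grouped together. Define $U$, $V$ by the first equalities in \eqref{UV}, and let
\begin{equation}\label{Uinv}
U'_{mn}=(-1)^{n+m}M_{nm}/U_{nm},\qquad V'_{mn}=(-1)^{n+m}M_{nm}/V_{nm}.
\end{equation}

\emph{Size of the entries.} We have $|R_n|=a_n\Pi_ne^{\psi_n}$ and $|S_n|=b_n\Pi_n^{-1}e^{\psi'_n}$, where
\begin{equation}\label{psi}
\psi_n=\log\Bigl(1+\frac{b_n}{a_n}\Bigr)+\sum_{k<n}\log\frac{1+a_n/b_k}{1-a_n/a_k}
+\sum_{k>n}\log\frac{1+b_k/a_n}{1-a_k/a_n},
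\end{equation}
and $\psi_n'$ is obtained by interchanging $a$ and $b$. Assume (A1) and (A2). Then $\psi_n$ and $\psi_n'$ are bounded, and for $n\ge m$
\begin{equation}\label{sizes}
U_{nm}\asymp\frac{\gamma_n}{\gamma_m},\quad V_{mn}\asymp\frac{\beta_n}{\beta_m},\quad
|U'_{nm}|\asymp\frac{\gamma_n/\Pi_n}{\gamma_m/\Pi_m},\quad
|V'_{mn}|\asymp\frac{\beta_n\Pi_n}{\beta_m\Pi_m}.
\end{equation}
The remaining entries $V_{nm}$, $U_{mn}$, $|V'_{nm}|$, $|U'_{mn}|$ are comparable to these four, respectively, multiplied by $\sqrt{a_n/a_m}$. Thus for admissible data
\begin{equation}\label{decay}
T_{nm}:=U_{nm}^2+V_{nm}^2+(U'_{mn})^2+(V'_{mn})^2\le C\rho^{|n-m|}.
\end{equation}

\emph{Necessity.} Let $\D$ come from a pair, and put $\wh A=\operatorname{diag}(a_n)$, $\wh B=\operatorname{diag}(b_n)$. We have $\wh AU+U\wh B=\gamma\otimes\wh B^{1/2}\beta$. With $e=U^{-1}\gamma$ and $f=(U^T)^{-1}\wh B^{1/2}\beta$ this gives
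\[
(U^{-1})_{mn}=\frac{e_mf_n}{a_n+b_m},\qquad U\wh BU^{-1}=-\wh A+\gamma\otimes f .
\]
Taking Fredholm determinants in the second relation, we find
\[
\prod_k\frac{t+b_k}{t-a_k}=1+\sum_n\frac{\gamma_nf_n}{t-a_n},
\]
so $\gamma_nf_n=R_n$. By transposition, $\sqrt{b_m}\,\beta_me_m=S_m$. Hence $U^{-1}=U'$. Since $V\wh B^{1/2}=\wh A^{1/2}U$, also $V^{-1}=V'$. In particular,
\[
M_{nn}=U_{nn}U'_{nn}=V_{nn}V'_{nn}=\prod_{k\ne n}\frac{(a_n+b_k)(a_k+b_n)}{|a_n-a_k|\,|b_n-b_k|}
\]
is bounded. Every factor is at least $1$, and the one with $k=n+1$ is at least $(1-a_{n+1}/a_n)^{-1}(1-b_{n+1}/b_n)^{-1}$. This proves (A1). From $M_{nn}\ge1$ we get $U_{nn}\asymp V_{nn}\asymp1$, which is (A2). The rows and columns of the four matrices have bounded norms. By \eqref{sizes}, each of the four sequences satisfies $\sum_{n\ge m}c_n^2\le Cc_m^2$. These tails therefore decrease geometrically, and (A3) follows.

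\emph{Sufficiency.} Let $\D$ be admissible. By \eqref{decay}, $U$ and $V$ are bounded. By Cauchy's formula, the inverses of their $L\times L$ sections are given by \eqref{Uinv} with the products \eqref{RSM} restricted to $k<L$. This restriction decreases $M_{nm}$, so the inverses are uniformly bounded. Hence $U$, $V$, and their transposes are bounded below, and $U$, $V$ are invertible. Define
\[
X=UU^T,\qquad Y=V^TV,\qquad K=(U^T)^{-1}\wh B^{1/2}.
\]
Using $V\wh B^{1/2}=\wh A^{1/2}U$, we get $XK=U\wh B^{1/2}$ and $KY=\wh A^{1/2}V$. Therefore
\[
XK+KY=\gamma\otimes\beta,\qquad KYK^*=\wh A,\qquad K^*XK=\wh B .
\]
The first relation implies $K=\int_0^\infty e^{-tX}\gamma\otimes e^{-tY}\beta\,dt$. As $K$ and $K^*$ have dense ranges, $\gamma$ is cyclic for $X$ and $\beta$ is cyclic for $Y$. Their spectral measures form a pair, and in the spectral representations $K$ has the kernel $1/(x+y)$. The other two relations show that this pair has the data $\D$. Uniqueness is part of Theorem \ref{orth}.
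\end{proof}

\section{A Sum Rule}

Theorem \ref{inv} does not involve $q$ and $\alpha$. We now derive an identity that does. Let
\[
d\omega(t)=\frac{\im s(t+i0)}{2\pi t^2}\,dt .
\]
This signed measure equals a positive measure $\omega_1$ on $I$. On $-J$ it is minus the reflection of a positive measure $\omega_2$ on $J$. In terms of \eqref{xy}, both $\omega_1$ and $\omega_2$ are comparable to $\sin^2\theta\,d\theta$. Since $s(0)=-1$, Cauchy's formula gives
\begin{equation}\label{equil}
2\int\frac{d\omega(t)}{\xi-t}=1-\frac1{\xi^2}+\frac{c_0}\xi-\frac{s(\xi)}{\xi^2},\qquad
c_0=\frac{x_-+x_+-y_--y_+}2 .
\end{equation}
Define $f$ and $g$ on $(0,\infty)$ by
\[
f'(x)=x^{-2}\re s(x),\qquad g'(y)=y^{-2}\re s(-y),\qquad f(1)=g(1)=0 .
\]
On compact sets, $f(x)\asymp\dist(x,I)^{3/2}$ and $g(y)\asymp\dist(y,J)^{3/2}$. For admissible data put
\begin{equation}\label{Z}
Z(\D)=-\int\log\frac{\mu'}{\gamma_0^2}\,d\omega_1-\int\log\frac{\sigma'}{\beta_0^2}\,d\omega_2
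+\tr f(X)+\tr g(Y),
\end{equation}
where $\mu'$ and $\sigma'$ are the densities of the absolutely continuous parts. The value $+\infty$ is allowed. By (A3), the masses of $\mu/\gamma_0^2$ and $\sigma/\beta_0^2$ are bounded, so Jensen's inequality gives
\begin{equation}\label{Zlow}
Z(\D)\ge-C .
\end{equation}

Let $\D_N$ be obtained from $\D$ by deleting the terms with $n<N$. These data are admissible uniformly in $N$. We need the effect of one deletion on the measures.

\begin{lemma}\label{del}
Let $X,Y\ge0$ be bounded real matrices, bounded below on the orthogonal complements of their kernels. Suppose that $XL+LY=e\otimes e'$, where $e$, $e'$ are real vectors and $L$ is a bounded diagonal matrix with $l=L_{00}>0$. Put
\[
m_X(\xi)=\bigl((X-\xi)^{-1}\bigr)_{00},\qquad m_Y(\xi)=\bigl((Y+\xi)^{-1}\bigr)_{00}.
\]
Delete the index $0$ from all the matrices and vectors. Then the spectral density of $(X,e)$ is multiplied by $|m_Y/m_X|^2(x+i0)$, and that of $(Y,e')$ by $|m_X/m_Y|^2(-y+i0)$, for almost all $x,y>0$.
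\end{lemma}

\begin{proof}
Let $F(\xi)=((Y+\xi)^{-1}e')_0$ and $G(\xi)=((X-\xi)^{-1}e)_0$. Multiplying the hypothesis by the two resolvents gives $l(m_X+m_Y)=FG$. Let $P$ be the projection onto $(\ker X)^\perp$. Then $PL=\int_0^\infty e^{-tX}Pe\otimes e^{-tY}e'\,dt$, so the first basis vector $\mathbf e_0$ satisfies $l\,P\mathbf e_0=F(X)Pe$.

By the Schur complement formula, the Cauchy transform of the new spectral measure is
\[
\langle(X-\xi)^{-1}e,e\rangle-\frac{G^2}{m_X}
=\bigl\langle(X-\xi)^{-1}(e-c\,\mathbf e_0),\,e-c\,\mathbf e_0\bigr\rangle,\qquad c=\frac G{m_X}.
\]
Taking imaginary parts at $\xi=x+i0$, we see that the density is multiplied by $|1-cF/l|^2=|m_Y/m_X|^2$. The second assertion follows by transposition.
\end{proof}

We apply the lemma twice. First take
\[
(X,Y,L,e,e')=(UU^T,\ VV^T,\ \wh A^{1/2},\ \gamma,\ V\beta).
\]
The deletion removes the first row of $U$, $V$, $\gamma$; call the results $U_*$, $V_*$, $\gamma_*$. Then take
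\[
(X,Y,L,e,e')=(U_*^TU_*,\ V_*^TV_*,\ \wh B^{1/2},\ U_*^T\gamma_*,\ \beta),
\]
which removes the first column. In both cases the hypothesis follows from \eqref{UV}. For any matrix $H$, the spectral measure of $(H^TH,H^Te)$ is $t$ times that of $(HH^T,e)$, where $t$ is the spectral variable. Hence the pair $(\mu_1,\sigma_1)$ of $\D_1$ satisfies
\begin{equation}\label{dens}
\mu_1'(x)=\mu'(x)\Bigl|\frac{D_Y}{D_X}(x+i0)\Bigr|^2,\qquad
\sigma_1'(y)=\sigma'(y)\Bigl|\frac{D_X}{D_Y}(-y+i0)\Bigr|^2 .
\end{equation}
Here $D_X$ is $-\xi$ times the product of the two functions $m_X$, and $D_Y$ is $\xi$ times the product of the two functions $m_Y$.

Return to the notation \eqref{XY}. Let $X_1$, $Y_1$ be the matrices of $\D_1$, and put $\wt X=1\oplus X_1$, $\wt Y=1\oplus Y_1$. These are finite-rank perturbations of $X$ and $Y$, and
\[
(1-\xi)D_X=\det\bigl((\wt X-\xi)(X-\xi)^{-1}\bigr),\qquad
(1+\xi)D_Y=\det\bigl((\wt Y+\xi)(Y+\xi)^{-1}\bigr).
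\]
For finite sections of $U$ and $V$ this is Cramer's rule. It passes to the limit because the sections converge strongly and the perturbations converge in trace norm.

We use Krein's theorem on the spectral shift \cite[Chapter 8]{Ya}. It provides bounded functions $\chi_X$, $\chi_Y$ with compact support in $(0,\infty)$ such that the logarithms of the two determinants are $\int\chi_X(x)(x-\xi)^{-1}dx$ and $\int\chi_Y(y)(y+\xi)^{-1}dy$. Moreover $\tr(\phi(\wt X)-\phi(X))=\int\phi'\chi_X$ for smooth $\phi$, and likewise for $Y$. Put $\phi_\pm(t)=t+1/t\pm c_0\log t$. The skew-symmetry of the Hilbert transform in $L^2$ and \eqref{equil} give
\begin{multline*}
\int\log\Bigl|\frac{D_Y}{D_X}\Bigr|^2d\omega-\int f'\chi_X-\int g'\chi_Y\\
=\tr\bigl(\phi_+(X)-\phi_+(\wt X)\bigr)+\tr\bigl(\phi_-(Y)-\phi_-(\wt Y)\bigr)+\text{const}.
\end{multline*}
The logarithmic terms are found from $\det(\wt XX^{-1})=(U'_{00})^2$ and $\det(\wt YY^{-1})=(V'_{00})^2$. The other traces are sums of diagonal entries. We obtain
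\begin{multline}\label{step}
\int\log\Bigl|\frac{D_Y}{D_X}\Bigr|^2d\omega-\int f'\chi_X-\int g'\chi_Y\\
=\sum_{n,m}\bigl(T_{nm}(\D)-T_{nm}(\D_1)\bigr)+c_0\log\frac{b_0}{a_0}+c_1,
\end{multline}
where $c_1$ depends only on $q$ and $\alpha$. Here and below the terms of $\D_N$ keep their indices, and $T_{nm}(\D_N)=0$ if $\min(n,m)<N$.

By interlacing, $\tr f(X)$ and $\tr f(X_1)$ are finite simultaneously. When they are finite, $\chi_X$ is a difference of eigenvalue counting functions off $I$, and so $-\int f'\chi_X=\tr f(X)-\tr f(X_1)$. The same holds for $Y$. Thus \eqref{dens} and \eqref{step} express $Z(\D)$ through $Z(\D_1)$, the two being finite or infinite together. Apply this $N$ times. For $n,m\ge N$, deletion leaves $U_{nm}$ and $V_{nm}$ unchanged and multiplies $M_{nm}$ by
\[
\prod_{k<N}\frac{(1-a_n/a_k)(1-b_m/b_k)}{(1+a_n/b_k)(1+b_m/a_k)}=1+O\bigl(\rho^{\min(n,m)-N}\bigr).
\]
Together with \eqref{decay}, this yields the sum rule
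\begin{equation}\label{sum}
Z(\D)=Z(\D_N)+E_N(\D)+O(1),
\end{equation}
where, with $|\omega_i|$ denoting total masses,
\begin{equation}\label{EN}
E_N(\D)=\sum_{n,m<N}T_{nm}+c_0\log\Pi_N+|\omega_1|\log\frac{\gamma_0^2}{\gamma_N^2}
+|\omega_2|\log\frac{\beta_0^2}{\beta_N^2}+c_1N .
\end{equation}

\begin{lemma}\label{ZE}
For all admissible data the sequence $E_N(\D)$ is bounded below. It is bounded above if and only if $Z(\D)<\infty$.
\end{lemma}

\begin{proof}
If $Z(\D)<\infty$, then $E_N$ is bounded above by \eqref{sum} and \eqref{Zlow}.

Let $\D^*$ be the data of $w=p=1$, so that $Z(\D^*)<\infty$. Define $\D^{[N]}$ by keeping the terms of $\D$ with $n\le N$ and taking, at the index $N+1+k$,
\[
\bigl(\epsilon^4\gamma_N^2\beta_N^2a_k^*,\ \ \epsilon^4\gamma_N^2\beta_N^2b_k^*,\ \ \epsilon\gamma_N\gamma_k^*,\ \ \epsilon\beta_N\beta_k^*\bigr).
\]
For a fixed small $\epsilon$ these data are admissible uniformly in $N$. The new tail corresponds to constant multiples of the measures of $\D^*$, so it has the same value of $Z$. Replacing the tail multiplies $M_{nm}$, $n,m\le N$, by $1+O(\rho^{N-\max(n,m)})$. Hence \eqref{sum}, with $N+1$ deletions, gives
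\[
Z(\D^{[N]})=E_N(\D)+O(1).
\]
By \eqref{Zlow}, $E_N(\D)$ is bounded below.

As $N\to\infty$, the matrices $X$, $Y$ of $\D^{[N]}$ converge strongly to those of $\D$, by \eqref{decay}, and their spectra stay in a compact subset of $(0,\infty)$. The vectors $\gamma$, $\beta$ converge in norm, so the measures converge weakly. The integrals in \eqref{Z}, taken with their minus signs, are relative entropies up to constants and are weakly lower semicontinuous \cite[Section 5]{KS}. The traces are lower semicontinuous by Fatou's lemma. Therefore $Z(\D)\le\liminf E_N(\D)+C$.
\end{proof}

\section{Characterization of Spectral Data}

For an arbitrary pair, define $w$ and $1/p$ by applying \eqref{meas} to the absolutely continuous parts of $\mu$ on $I$ and of $\sigma$ on $J$. Let $\K$ be the class of pairs with the following two properties.
\begin{enumerate}
\item[(K1)] Outside $I$ and $J$, respectively, the supports of $\mu$ and $\sigma$ consist of isolated points $x_j$ and $y_j$, and
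\[
\sum_j\dist(x_j,I)^{3/2}+\sum_j\dist(y_j,J)^{3/2}<\infty .
\]
\item[(K2)] $\displaystyle\int_0^\pi\log\frac wp\,\sin^2\theta\,d\theta>-\infty$.
\end{enumerate}
The singular parts on $I$ and $J$ are not restricted. By \eqref{Z}, a pair belongs to $\K$ exactly when $Z<\infty$.

\begin{theorem}\label{main}
The map $(\mu,\sigma)\mapsto(\lambda_n,\lambda_n^-,\gamma_n,\tau_n)_{n\ge0}$ is a bijection of $\K$ onto the set of all quadruples of positive sequences such that $\lambda_n$ and $\lambda_n^-$ are strictly increasing and the vectors \eqref{eps} satisfy $\sum_n|\varepsilon_n|^2<\infty$.
\end{theorem}

We compare $\D$ with the \emph{model data} $\D^0$, for which $\varepsilon_n=0$:
\begin{equation}\label{model}
a_n=b_n=q^n,\qquad\gamma_n=\alpha^n,\qquad\beta_n=\kappa\,(r/\alpha)^n .
\end{equation}
They are admissible because $r<\alpha<1$.

\begin{lemma}\label{free}
$E_N(\D^0)=O(1)$.
\end{lemma}

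\begin{proof}
Ramanujan's ${}_1\psi_1$-sum \cite[(5.2.1)]{GR} gives
\[
\kappa\sum_{k\in\mathbb Z}\frac{t^k}{1+q^k}=\frac{\vartheta(-t)}{\vartheta(t)},\qquad q<|t|<1 .
\]
So $U$ and $V$ are Toeplitz matrices whose symbols are this function at $t=\alpha e^{i\theta}$ and $t=\alpha re^{i\theta}$. By \eqref{xy}, the squared moduli of the symbols are $x(\theta)$ and $y(\theta)$. It follows that $X$ differs by entries $O(\rho^{n+m})$ from the matrix of multiplication by $x(\theta)$ in the basis $\sqrt{2/\pi}\sin(n+1)\theta$. A trace class perturbation preserves the essential spectrum and, by the Kato--Rosenblum theorem \cite[Chapter 6]{Ya}, the absolutely continuous part. Since $\gamma$ is cyclic, $\mu'>0$ almost everywhere on $I$. Similarly $\sigma'>0$ almost everywhere on $J$.

Deletion reproduces the same matrices, with $\mu_1=\alpha^2\mu$ and $\sigma_1=(r/\alpha)^2\sigma$. Hence $\chi_X=0$ off $I$ and $\chi_Y=0$ off $J$. By \eqref{dens}, the left side of \eqref{step} equals $|\omega_1|\log(\gamma_1^2/\gamma_0^2)+|\omega_2|\log(\beta_1^2/\beta_0^2)$. Summing \eqref{step} over $N$ deletions, as in the proof of \eqref{sum}, gives the lemma.
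\end{proof}

The next lemma rests on the fact that $T_{nm}$ is convex in suitable coordinates.

\begin{lemma}\label{coer}
Let $\D$ be admissible and $\sup|\varepsilon_n|<\infty$. Then $E_N(\D)$ is bounded above if and only if $\sum|\varepsilon_n|^2<\infty$.
\end{lemma}

\begin{proof}
In this proof the constants may also depend on a bound for $|\varepsilon_n|$.

\emph{Coordinates.} Put $t_n=\log(\gamma_n^2/|R_n|)$ and $t_n'=\log(\beta_n^2b_n/|S_n|)$. Let $\zeta_n\in\mathbb R^4$ be the vector
\[
\Bigl(\log\frac{a_{n+1}}{a_n},\ \ \log\frac{b_n}{a_n},\ \ t_{n+1}-t_n,\ \ t_n+t'_n\Bigr)
\]
minus the same vector for $\D^0$. We have
\begin{equation}\label{tn}
t_n=\log\frac{\gamma_n^2}{a_n\Pi_n}-\psi_n,\qquad
t_n+t_n'=\log\frac{\gamma_n^2\tau_n^2b_n}{a_n}-\psi_n-\psi_n' .
\end{equation}
Join $\D^0$ to $\D$ by the segment $s\zeta$, $0\le s\le1$. Along it, (A1) and $a_n\asymp b_n$ hold uniformly. The $k$-th term of \eqref{psi} depends only on the first two components of the $\zeta_j$ with $j$ between $k$ and $n$. It is $O(\rho^{|n-k|})$, and so are its first and second partial derivatives. Therefore $\zeta_n^{(1)}=-\varepsilon_n^{(1)}$, $\zeta_n^{(2)}=-\varepsilon_n^{(2)}$, and
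\[
\bigl|\zeta_n^{(i)}-2\varepsilon_n^{(i)}\bigr|\le C\sum_j\rho^{|n-j|}\bigl(|\varepsilon_j^{(1)}|+|\varepsilon_j^{(2)}|\bigr),\qquad i=3,4 .
\]
So $\zeta$ and $\varepsilon$ have comparable norms, both in $\ell^2$ and in $\ell^\infty$.

\emph{Convexity.} By \eqref{UV} and \eqref{Uinv}, $T_{nm}$ is the sum of four terms $e^H$, with
\begin{equation}\label{H}
H=\log M_{nm}\pm(t_n+t_m'),\qquad H=\log M_{nm}\pm\Bigl(t_n+t'_m+\log\frac{a_n}{b_m}\Bigr).
\end{equation}
The terms after $\pm$ are affine in $\zeta$. In \eqref{RSM} the denominator $(a_n+b_m)^2$ cancels:
\[
M_{nm}=\frac{\prod_{k\ne m}(a_n+b_k)\prod_{k\ne n}(a_k+b_m)}
{\prod_{k\ne n}|a_n-a_k|\prod_{k\ne m}|b_m-b_k|}.
\]
The functions $\log(e^u+e^v)$ and $-\log(e^u-e^v)$, $u>v$, are convex. Hence $\log M_{nm}$, which depends only on ratios, is a convex function of $\zeta$, and so is every $H$. In particular, \eqref{decay} holds along the whole segment.

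Let a dot denote $d/ds$. We have
\[
\log M_{nm}=\log\frac{a_nb_m}{(a_n+b_m)^2}+\log\frac{\Pi_n}{\Pi_m}+\psi_n+\psi_m' .
\]
The first two terms, and the affine terms in \eqref{H}, involve only the $\zeta_j$ with $j$ between $n$ and $m$, and have bounded first and second partial derivatives. Combine this with the estimates for \eqref{psi}, with \eqref{decay}, and with the Cauchy--Schwarz inequality. We get
\begin{equation}\label{upper}
0\le\ddot T_{nm}=\sum_He^H(\dot H^2+\ddot H)\le C\sum_j\rho^{|n-j|+|m-j|}|\zeta_j|^2 .
\end{equation}
For $|n-m|\le1$ all $e^H$ are bounded away from zero. The differences of the four $\dot H$ determine the derivatives of $t_n+t'_m$ and $\log(a_n/b_m)$. For the index pairs $(n,n)$ and $(n+1,n)$ these derivatives are $\zeta_n^{(4)}$, $-\zeta_n^{(2)}$, $\zeta_n^{(3)}+\zeta_n^{(4)}$, and $\zeta_n^{(1)}-\zeta_n^{(2)}$. Consequently
\begin{equation}\label{lower}
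\ddot T_{nn}+\ddot T_{n+1,n}\ge c\,|\zeta_n|^2,\qquad c>0 .
\end{equation}

\emph{The linear term.} At $s=0$ we have $\dot T_{nm}=\sum_j\langle l_{nmj},\zeta_j\rangle$, where the vectors $l_{nmj}=O(\rho^{|n-j|+|m-j|})$ depend only on $q$ and $\alpha$. For the data \eqref{model}, raising $n$, $m$, $j$ by one merely adds one term to each of $\psi_n$ and $\psi'_m$. This changes $l_{nmj}$ by $O(\rho^{\min(n,m)})$. It follows that $\sum_{n,m}l_{nmj}$ converges geometrically as $j\to\infty$. So $\sum_{n,m<N}\dot T_{nm}$ at $s=0$ is a fixed linear function of $\sum_{j<N}\zeta_j$, up to $O(1)$. By \eqref{tn} and (A2), the same is true of the difference between the remaining terms of \eqref{EN} for $\D$ and for $\D^0$. Taylor's formula, Lemma \ref{free}, \eqref{upper}, and \eqref{lower} now give
\begin{equation}\label{two}
c\sum_{j<N}|\zeta_j|^2-C\le E_N(\D)-\Bigl\langle l,\sum_{j<N}\zeta_j\Bigr\rangle\le C\sum_{j<N}|\zeta_j|^2+C
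\end{equation}
with a vector $l\in\mathbb R^4$ that depends only on $q$ and $\alpha$.

It remains to show that $l=0$. Take data with $\zeta_j=-\epsilon l$ for all $j$; they are found by determining first $a_n$, $b_n$ and then $\gamma_n$, $\beta_n$. For small $\epsilon>0$ they have $\sup|\varepsilon_n|=O(\epsilon)$, so they are admissible uniformly in $\epsilon$. By \eqref{two},
\[
E_N\le N(-\epsilon+C\epsilon^2)|l|^2+C .
\]
Since $E_N$ is bounded below by Lemma \ref{ZE}, we must have $l=0$. Now \eqref{two} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(\mu,\sigma)\in\K$. Its data are admissible by Theorem \ref{inv}, and $E_N$ is bounded by Lemma \ref{ZE}. From \eqref{EN} and \eqref{decay},
\[
E_{N+1}-E_N=|\omega_1|\log\frac{\gamma_N^2}{\gamma_{N+1}^2}+|\omega_2|\log\frac{\beta_N^2}{\beta_{N+1}^2}+O(1).
\]
Both logarithms are bounded below by (A3), so both are bounded. With (A2) this shows that $\varepsilon_n$ is bounded. Lemma \ref{coer} gives $\sum|\varepsilon_n|^2<\infty$.

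Conversely, let sequences as in the theorem be given. Since $\varepsilon_n\to0$, the successive ratios of $a_n$, $b_n$, $\gamma_n$, $\beta_n$, $\Pi_n$ tend to $q$, $q$, $\alpha$, $r/\alpha$, $1$, and (A2) holds. So the data are admissible, and by Theorem \ref{inv} they belong to a unique pair. Lemmas \ref{coer} and \ref{ZE} show that $Z<\infty$, which means that this pair is in $\K$.
\end{proof}

\section{Some Special Cases}

\subsection{Regular coefficients}
For regular $p$ and $w$, condition (K1) is empty, and Theorem \ref{main} gives \eqref{KSintro}. The thresholds in \eqref{Weyl} and \eqref{KSintro} are different. If $p=1$ and $w=\exp(-\theta^{-k})$, then $q^n\lambda_n$ has a finite limit exactly when $k<1$, while $\sum|\varepsilon_n|^2<\infty$ exactly when $k<3$.

The pair reconstructed from given data need not be regular. By \eqref{XY}, it has no masses outside $I$ and $J$ exactly when $\|U\|^2,\|U^{-1}\|^2\le x_+$ and $\|V\|^2,\|V^{-1}\|^2\le y_+$.

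\subsection{Prescribed spectra}
One may take $\gamma_n=\alpha^n$ and $\tau_n=\kappa\alpha^{-n}$ in Theorem \ref{main}, together with $\lambda_n^-=\lambda_n$. Thus a strictly increasing positive sequence is the spectrum of the first problem for some pair in $\K$ if and only if
\[
\sum_n\Bigl(\frac{q\lambda_{n+1}}{\lambda_n}-1\Bigr)^2<\infty .
\]
The pairs in $\K$ that share two given spectra are parametrized by $\gamma_0>0$ and two arbitrary real sequences in $\ell^2$.

\subsection{The ${}_8\varphi_7$-functions}
Let $|a|,|b|,|c|<1$, with the three parameters real or one real and two conjugate, and let $d>r$. For the weight \eqref{Sw}, the relation $p(rz)=\mathcal A(z)w(z)$ gives
\[
p(z)=\frac d\alpha\,\frac{(qz^{\pm2},rz^{\pm1}/d;q)_\infty}
{\vartheta(\alpha rz^{\pm1})\,(arz^{\pm1},brz^{\pm1},crz^{\pm1};q)_\infty}.
\]
These coefficients are regular, and \eqref{AW} becomes \eqref{SL}.

The product $(qz^{\pm1}/d;q)_\infty\,u(z;\nu)$ is holomorphic for $z\ne0$ \cite[(2.14)]{Su2}. It is never identically zero. Indeed, by Stokman's formula \cite[Theorem 4.2]{Sto}, its expansion in the Askey--Wilson polynomials with parameters $a,b,c,q/d$ has the constant term $(qa/d,qb/d,qc/d;q)_\infty/(qabc/d;q)_\infty$. The zeros of $p$ cancel the poles of $\delta u$ in $1\le|z|\le1/r$, so \eqref{Green} applies to $u=u(\,\cdot\,;\nu)$. By density it holds for all $v\in\mathcal H$ with $v(\alpha)=0$. Hence every root of $u(\alpha;\nu)=0$ gives an eigenfunction. Conversely, choose $\nu$ with $\lambda=\lambda_n$. Compare \eqref{Green} for $v=u_n$ with the equation \eqref{weak} for $u_n$, tested on $u-u(\alpha)$. The result is $u(\alpha;\nu)\gamma_n=0$, so $u(\alpha;\nu)=0$.

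Thus Theorem \ref{osc} counts the zeros in $z$ of Suslov's functions. The geometric means of $w$ and $p$ are $1$ and $d/\alpha$, so \eqref{Weyl} reads $q^{n+1}\lambda_n\to\alpha d$. This agrees with \cite[Theorem 5.5]{Su2}, where the numbering starts from one. Formula \eqref{L2} is the counterpart, for general coefficients, of \cite[Theorem 5.6]{Su2}.

\section{Appendix: Polynomials with Varying Weights}

The lemma used in Section 4 is a case of the Szeg\H o theory for varying weights \cite{CL}, \cite{Sta}. A short proof is available in our situation, and we give it.

Let $\eta=\eta_I$ be the arcsine probability measure of $I$. Let $\mu$ be a finite absolutely continuous measure on $I$ with $\int\log\mu'\,d\eta>-\infty$, and let $h_n\to h$ uniformly on $I$, all these functions being positive and continuous. Let $Q_n$ be real polynomials of degree $n$ with zeros in a fixed compact subset of $\mathbb R\setminus I$. Identify the exterior of $I$ with the disc $|t|<1$ by the Joukowski map, so that $\xi=\infty$ corresponds to $t=0$. Let $B_n$ be the Blaschke product with the zeros of $Q_n$, real on the real axis. Let $D$ be the outer function with $|D|^2=h\,d\mu/d\eta$ that is positive at $t=0$. Finally, put $W_n=L_n/Q_n$, where $L_n$ is the orthonormal polynomial of degree $n$ for $h_nQ_n^{-2}d\mu$.

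\begin{lemma}\label{vary}
With a suitable choice of the signs of $L_n$,
\[
\Bigl\|W_n-\sqrt2\re\frac1{DB_n}\Bigr\|_{L^2(\mu)}\to0 .
\]
Moreover, $W_n^2h_n\,d\mu\to d\eta$ weakly, and $W_nB_nD\to1/\sqrt2$ locally uniformly off $I$.
\end{lemma}

\begin{proof}
We work in the real space $L^2(h\,d\mu)$. Let $\mathcal L_n=\{P/Q_n:\deg P\le n\}$, and let $\mathcal L_n^0$ be its subspace of functions vanishing at infinity. Put $f_n=2\re(1/(DB_n))$. Since $B_n\to0$ locally uniformly in the disc, $B_n^2\to0$ weakly-$*$ on the circle. Hence
\begin{equation}\label{fn}
\tfrac12f_n^2\,h\,d\mu=\bigl(1+\re(B_n^2D/\bar D)\bigr)d\eta\to d\eta .
\end{equation}
For $W\in\mathcal L_n$, the product $\langle W,f_n\rangle$ is the value of $2WB_nD$ at $t=0$. So $f_n\perp\mathcal L_n^0$.

As $D$ is outer, there is a real polynomial $k(t)$ for which $kD-1$ is as small as we please in $L^2$ of the circle. Then
\[
k(t)/B_n(t)+k(1/t)B_n(t)
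\]
is close to $f_n$, uniformly in $n$. It is a rational function of $\xi$, and it belongs to $\mathcal L_n$ after its principal part at infinity is subtracted. That part has bounded degree and tends to zero, because each Taylor coefficient of $B_n$ does. Thus $\dist(f_n,\mathcal L_n)\to0$, and $f_n/\sqrt2$ is within $o(1)$ of a unit vector of the line $\mathcal L_n\ominus\mathcal L_n^0$.

The same is true of $W_n$, since it is a unit vector orthogonal to $\mathcal L_n^0$ in $L^2(h_n\,d\mu)$ and $h_n/h\to1$ uniformly. This proves the first assertion, and the second follows from \eqref{fn}. Finally, $\sqrt2\,W_nB_nD-1-B_n^2D/\bar D\to0$ in $L^2$ of the circle. So $\sqrt2\,W_nB_nD\to1$ weakly in $H^2$, which gives the third.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} R. Askey and J. Wilson, \emph{Some basic hypergeometric orthogonal polynomials that generalize Jacobi polynomials}, Mem. Amer. Math. Soc. 54 (1985), no. 319.

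\bibitem{BSW} L. Baratchart, H. Stahl, and F. Wielonsky, \emph{Asymptotic error estimates for $L^2$ best rational approximants to Markov functions}, J. Approx. Theory 108 (2001).

\bibitem{BEI} B. M. Brown, W. D. Evans, and M. E. H. Ismail, \emph{The Askey--Wilson polynomials and $q$-Sturm--Liouville problems}, Math. Proc. Cambridge Philos. Soc. 119 (1996).

\bibitem{BS} J. Bustoz and S. K. Suslov, \emph{Basic analog of Fourier series on a $q$-quadratic grid}, Methods Appl. Anal. 5 (1998).

\bibitem{CL} B. de la Calle Ysern and G. L\'opez Lagomasino, \emph{Strong asymptotics of orthogonal polynomials with varying measures and Hermite--Pad\'e approximants}, J. Comput. Appl. Math. 99 (1998).

\bibitem{GK} F. R. Gantmacher and M. G. Krein, \emph{Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems}, revised ed., AMS Chelsea, 2002.

\bibitem{GR} G. Gasper and M. Rahman, \emph{Basic Hypergeometric Series}, 2nd ed., Cambridge University Press, 2004.

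\bibitem{GG} P. G\'erard and S. Grellier, \emph{Inverse spectral problems for compact Hankel operators}, J. Inst. Math. Jussieu 13 (2014).

\bibitem{IMS} M. E. H. Ismail, D. R. Masson, and S. K. Suslov, \emph{The $q$-Bessel function on a $q$-quadratic grid}, CRM Proc. Lecture Notes 22, Amer. Math. Soc., 1999.

\bibitem{KS} R. Killip and B. Simon, \emph{Sum rules for Jacobi matrices and their applications to spectral theory}, Ann. of Math. 158 (2003).

\bibitem{KoS} E. Koelink and J. V. Stokman, \emph{The Askey--Wilson function transform}, Internat. Math. Res. Notices (2001); arXiv:math/0004053.

\bibitem{MPT} A. V. Megretskii, V. V. Peller, and S. R. Treil, \emph{The inverse spectral problem for self-adjoint Hankel operators}, Acta Math. 174 (1995).

\bibitem{PoT} J. P\"oschel and E. Trubowitz, \emph{Inverse Spectral Theory}, Academic Press, 1987.

\bibitem{PT1} A. Pushnitski and S. Treil, \emph{Inverse spectral problems for positive Hankel operators}, arXiv:2503.22189.

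\bibitem{PT2} A. Pushnitski and S. Treil, \emph{The spectral map for weighted Cauchy matrices is an involution}, arXiv:2504.18707.

\bibitem{Ru} S. N. M. Ruijsenaars, \emph{Action-angle maps and scattering theory for some finite-dimensional integrable systems II}, Publ. Res. Inst. Math. Sci. 30 (1994).

\bibitem{Sta} H. Stahl, \emph{Strong asymptotics for orthonormal polynomials with varying weights}, Acta Sci. Math. (Szeged) 66 (2000).

\bibitem{Sto} J. V. Stokman, \emph{An expansion formula for the Askey--Wilson function}, J. Approx. Theory 114 (2002); arXiv:math/0105093.

\bibitem{Su1} S. K. Suslov, \emph{Some orthogonal very-well-poised ${}_8\varphi_7$-functions}, J. Phys. A 30 (1997).

\bibitem{Su2} S. K. Suslov, \emph{Some orthogonal very-well-poised ${}_8\varphi_7$-functions that generalize Askey--Wilson polynomials}, arXiv:math/9707213 (whose numbering we use); Ramanujan J. 5 (2001).

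\bibitem{Su3} S. K. Suslov, \emph{An Introduction to Basic Fourier Series}, Kluwer, 2003.

\bibitem{Ya} D. R. Yafaev, \emph{Mathematical Scattering Theory: General Theory}, Amer. Math. Soc., 1992.

\end{thebibliography}

\end{document}
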